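# Exact Minimax Rates for the Binary Choice Model in Growing Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the minimax $\ell_2$ risk in Manski's binary choice model under the transition and wedge conditions of Mukherjee, Banerjee and Ritov. For margin exponent one, the risk is of order
$$1\wedge\Big\{\Big(\frac{C^2s\log(ep/s)}{n}\Big)^{1/3}+\frac sn\log\frac{e(n\vee p)}{s}\Big\}$$
for every sample size $n$, dimension $p$, sparsity $s\ge3$ and transition constant $C\ge0$. In particular, the earlier lower bound cannot always be attained. We also find the exact order of the worst-case risk of the maximum score estimator, and show that it is suboptimal in an intermediate range of $C$. An estimator with no tuning parameters attains the minimax rate throughout. The results extend to every margin exponent.

## 1. Introduction

In the binary choice model one observes $n\ge2$ independent copies $(X_i,Y_i)$ of a pair $(X,Y)\in\mathbb R^p\times\{-1,1\}$ satisfying
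$$Y=\operatorname{sgn}(X^\top\beta^0+\epsilon),\qquad \operatorname{med}(\epsilon\mid X)=0,\qquad \|\beta^0\|=1. \tag{1.1}$$
Here $\|\cdot\|$ is the Euclidean norm and $\operatorname{sgn}(0)=1$. Write $f_\beta(x)=\operatorname{sgn}(x^\top\beta)$. Manski [9] proposed estimating $\beta^0$ by maximizing the score
$$S_n(\beta)=\frac1n\sum_{i=1}^nY_if_\beta(X_i),$$
and Kim and Pollard [6] obtained the rate $n^{-1/3}$ for fixed $p$.

Mukherjee, Banerjee and Ritov [11] let $p$ grow. They measure the difficulty of the problem by a constant $C=C_n$, which controls the probability that $P(Y=1\mid X)$ is close to $1/2$ and which may tend to zero. For $p/n\to0$ they give the minimax lower bound $(pC^2/n)^{1/3}\vee(p/n)$, and show that the maximum score estimator attains it up to logarithmic factors. They obtain parallel results for sparse $\beta^0$ when $p\gg n$. For fixed $C$ and $p/n\to0$, they remove the logarithm with a grid estimator under additional assumptions. They leave open whether their lower bound is attainable in general.

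**Connections to empirical risk minimization:** Maximizing $S_n$ minimizes the empirical classification error over halfspaces, and the transition condition is a margin condition in the sense of [8]. The general bounds of Massart and Nédélec [10] under such conditions have a logarithmic gap. Hanneke, Wang and Xu [3] recently closed it. They split the covariate space into dyadic noise levels and show that empirical risk minimization has optimal excess risk over VC classes.

For *fixed* $C$ and *known* sparsity, their theorem already removes the logarithm from the upper bounds of [11], and we claim no novelty for that case. Their margin condition is imposed at all noise levels, which keeps $C$ bounded away from zero. At the other extreme $C=0$, a logarithmic factor is known to be necessary for the excess risk [10]. This gives no lower bound in Euclidean distance, because classifiers with nearly equal coefficients can disagree on a set of large probability.

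**Major findings:** We settle the problem for all $C$. In the setting of [11], with $3\le p\le n$, no sparsity and bounded $C$, our results are as follows.

1. The minimax risk is of order $(pC^2/n)^{1/3}+(p/n)\log(en/p)$. For $p/n\to0$, the lower bound of [11] is therefore attainable exactly when $C\gtrsim(p/n)\log^{3/2}(en/p)$.
2. The worst-case risk of the maximum score estimator has the additional term $\sqrt{C(p/n)\log(en/p)}$, however ties are broken. This term can dominate by an unbounded factor.
3. A single estimator attains the minimax rate without knowing $C$, the margin exponent or the sparsity.

Section 2 states the general results, which cover sparsity, $p\gg n$ and every margin exponent. Section 3 discusses their scope and Section 4 contains the proofs. The appendix states the results that we take from the literature.

## 2. Rates of convergence and minimax bounds

Let $\eta(x)=P(Y=1\mid X=x)$, $g=|2\eta-1|$ and $d(\beta,\gamma)=P\{f_\beta(X)\ne f_\gamma(X)\}$. Model (1.1) implies
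$$E\{Yf_{\beta^0}(X)\mid X\}=g(X).$$
Let $\Theta_k$ be the set of unit vectors with at most $k$ nonzero entries. Fix $\alpha>0$, $t^*\in(0,1/2)$ and $c_1>0$. The quantities $p$, $s\le p$ and $C\ge0$ may depend on $n$ in any way.

**Assumption 2.1 (Transition condition).** $P(|\eta(X)-1/2|\le t)\le Ct^\alpha$ for $0\le t\le t^*$.

**Assumption 2.2 (Wedge condition).** $d(\beta,\beta^0)\ge c_1\|\beta-\beta^0\|$ for every unit vector $\beta$.

**Assumption 2.3 (Sparsity).** $\beta^0\in\Theta_s$.

**Discussion of the assumptions:** The case $\alpha=1$ is the setting of [11], and $s=p$ imposes no sparsity. We write $\mathcal P$ for the class of models (1.1) satisfying all three assumptions.

For $1\le k\le n\vee p$, define
$$V_k=k\log\frac{e(p\vee k)}k,\qquad \Lambda_k=k\log\frac{e(p\vee n)}k,$$
$$\rho_k=C^{\frac2{2+\alpha}}\Big(\frac{V_k}n\Big)^{\frac\alpha{2+\alpha}}+\frac{\Lambda_k}n,\qquad \psi_k=C^{\frac1{1+\alpha}}\Big(\frac{\Lambda_k}n\Big)^{\frac\alpha{1+\alpha}}.$$
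We have $k\le V_k\le\Lambda_k$. The sequence $V_k$ is increasing, while $V_k/k$ and $\Lambda_k/k$ are nonincreasing. The letters $K$ and $c$ denote positive constants that depend only on $(\alpha,t^*)$ and may change from line to line.

### 2.1. Rate of convergence of the maximum score estimator

Let $\hat\beta_s$ be any maximizer of $S_n$ over $\Theta_s$.

**Theorem 2.4.** *Under Assumptions 2.1 and 2.3, for every $s\le k\le n$,*
$$P\{d(\hat\beta_s,\beta^0)>K(\rho_k+\psi_k)\}\le Ke^{-V_k}.$$
*Moreover, $\sup_{\mathcal P}E\|\hat\beta_s-\beta^0\|\le K(\rho_s+\psi_s)/c_1$.*

**Remark 2.5.** The proof uses the noise levels of [3], together with a last level $\{g>2t^*\}$ whose probability is unrestricted. On that level the score can be overfitted by $\Lambda_s/n$. This gain can pay for errors on observations where $g$ is small, which produces the term $\psi_s$. The next estimator prevents the exchange by isolating those observations and testing on them separately.

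### 2.2. A rate-optimal adaptive estimator

Draw independent Bernoulli$(1/2)$ variables $\omega_1,\dots,\omega_n$, independent of the data. For $R\subset[n]=\{1,\dots,n\}$, put
$$H_R(\beta,\gamma)=\#\{i\in R:f_\beta(X_i)\neq f_\gamma(X_i)\}.$$
Given $k$ and $R$, let the pilot $\gamma\in\Theta_k$ maximize $\sum_{i\in R}\omega_iY_if_\gamma(X_i)$, and define
$$\mathcal T_k(R)=\Big\{\beta\in\Theta_k:\sum_{i\in R}(1-\omega_i)Y_i(f_\gamma-f_\beta)(X_i)\le4\sqrt{V_kH_R(\beta,\gamma)}\Big\}.$$
Let $I_1=\{1,\dots,\lfloor n/2\rfloor\}$ and $I_2=[n]\setminus I_1$. For each $k\in[n]$:

1. Set $\mathcal B_k=\mathcal T_k(I_1)$. This set contains its pilot, so it is nonempty.
2. Among sets $R\subset I_2$ with $|R|\le V_k\exp\sqrt{\Lambda_k/V_k}$, let $R_k$ minimize $\max_{\beta,\beta'\in\mathcal B_k}H_{I_2\setminus R}(\beta,\beta')$.
3. Set $\mathcal C_k=\mathcal B_k\cap\mathcal T_k(R_k)$.

Take the least $k$ for which $\bigcap_{j=k}^n\mathcal C_j$ is nonempty, and let $\tilde\beta$ be a point of this intersection. If there is no such $k$, take any fixed unit vector. Ties in each optimization are broken by a fixed rule that uses only the inputs of that optimization. The construction involves none of $s,C,\alpha,t^*,c_1$.

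**Theorem 2.6.** *Suppose Assumption 2.3 holds, and let $s\le k\le n$.*

*(i) $P(\beta^0\notin\mathcal C_k)\le2e^{-2V_k}$.*

*(ii) Under Assumption 2.1, with probability at least $1-Ke^{-V_k}$,*
$$\tilde\beta\in\mathcal C_k\qquad\text{and}\qquad\sup_{\beta\in\mathcal C_k}d(\beta,\beta^0)\le K\rho_k.$$

*Moreover, $\sup_{\mathcal P}E\|\tilde\beta-\beta^0\|\le K\rho_s/c_1$.*

**Remark 2.7.** Confidence sets obtained by testing against a pilot from independent data appear in [12, 15]. Takatsu and Kuchibhotla [13] apply them to Manski's model and prove adaptation to the margin exponent. Step 2 is related to the isolation of disagreement regions in [2]. The final intersection is a form of Lepski's method [7].

**Remark 2.8.** Suppose that a model in $\mathcal P$ has exactly $s\le n$ nonzero coefficients, each larger than $K\rho_s/c_1$ in absolute value. Since $\mathcal C_s\subset\Theta_s$, the vector $\tilde\beta$ then has exactly the support of $\beta^0$ with probability at least $1-Ke^{-V_s}$.

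### 2.3. Lower bounds

**Theorem 2.9 (Minimax lower bound).** *Let $3\le s\le p$ and $c_1\le1/80$. Every estimator $\hat\beta$, randomized or not, satisfies*
$$\sup_{\mathcal P}E\|\hat\beta-\beta^0\|\ge c\,(1\wedge\rho_s).$$

**Theorem 2.10 (Lower bound for the maximum score estimator).** *Under the same conditions, every choice of $\hat\beta_s$ satisfies*
$$\sup_{\mathcal P}E\|\hat\beta_s-\beta^0\|\ge c\,\{1\wedge(\rho_s+\psi_s)\}.$$

Combining the four theorems gives our main result.

**Corollary 2.11.** *For $3\le s\le p$, $n\ge2$, $C\ge0$ and $c_1\le1/80$,*
$$\inf_{\hat\beta}\sup_{\mathcal P}E\|\hat\beta-\beta^0\|\asymp1\wedge\rho_s,\qquad \sup_{\mathcal P}E\|\hat\beta_s-\beta^0\|\asymp1\wedge(\rho_s+\psi_s),$$
*with constants depending only on $(\alpha,t^*,c_1)$.*

**Remark 2.12 (The case $p/n\to0$).** Let $\alpha=1$, $s=p$, $a=p/n$ and $L=\log(en/p)$. For bounded $C$, the orders are as follows.

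| Range of $C$ | Minimax risk | Risk of maximum score |
|---|---|---|
| $C\le aL$ | $aL$ | $aL$ |
| $aL\le C\le aL^{3/2}$ | $aL$ | $\sqrt{CaL}$ |
| $aL^{3/2}\le C\le aL^3$ | $(aC^2)^{1/3}$ | $\sqrt{CaL}$ |
| $C\ge aL^3$ | $(aC^2)^{1/3}$ | $(aC^2)^{1/3}$ |

The maximum score estimator is suboptimal exactly when $aL\ll C\ll aL^3$. Its largest loss is a factor of order $L^{1/4}$.

**Remark 2.13 (The case $p\gg n$).** For $p\ge n$ we have $\Lambda_s=V_s$ and $\psi_s\le\rho_s$. For $\alpha=1$, the minimax rate is then $1\wedge\{(C^2V_s/n)^{1/3}+V_s/n\}$, which matches the sparse lower bound of [11]. The penalized estimator in [11] loses a logarithmic factor and needs to know $C$. The estimator $\tilde\beta$ does neither.

## 3. Concluding discussion

The new lower bound of order $(s/n)\log(e+n/s)$ does not come from unknown nuisance parameters. In its proof the law of $X$ is known, and labels are flipped independently with a known constant probability. Multiplying $X$ there by an independent uniform variable on $[1,2]$ changes no sign, so $X$ can also be given a Lebesgue density.

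The upper bounds hold for all $s\ge1$ and $c_1>0$. The lower bounds need two free coordinates, hence $s\ge3$, and we have not optimized the constant $1/80$. Like the maximum score estimator, $\tilde\beta$ is defined by a combinatorial search, and we make no claim of computational efficiency. We have not treated the multinomial model.

## 4. Proofs

### 4.1. Preliminary lemmas

In Sections 4.1–4.3, fix $s\le k\le n$ and write $V=V_k$, $\Lambda=\Lambda_k$ and $\tau=2t^*$. The phrase *with high probability* means with probability at least $1-Ke^{-V}$. Put
$$g_i=g(X_i),\qquad \xi_i=Y_if_{\beta^0}(X_i),\qquad A_\beta=\{i:f_\beta(X_i)\ne f_{\beta^0}(X_i)\},$$
$$G(A)=\sum_{i\in A}g_i,\qquad \nu(u)=\#\{i:g_i\le u\}.$$
Given the covariates, the $\xi_i$ are independent signs with means $g_i$. Also
$$Y_if_\beta(X_i)=\xi_i(1-2\cdot\mathbf 1\{i\in A_\beta\}).\tag{4.1}$$
The family $\{A_\beta:\beta\in\Theta_k\}$ is a union of at most $\binom p{k\wedge p}\le e^V$ families, one for each support, and each has VC dimension at most $k$. Since $V\ge k$, concavity gives
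$$k\log(e+xV/k)\le V\log(e+x),\qquad x\ge0.\tag{4.2}$$

**Lemma 4.1.** *Let $\zeta_i$, $i\in I$, be independent and centered, with $|\zeta_i|\le2$. Let $\mathcal A$ be a family of subsets of the finite set $I$, of VC dimension at most $k$. For $h>0$ and $y\ge k$, with probability at least $1-e^{-y}$, every $A\in\mathcal A$ satisfies*
$$\Big|\sum_{i\in A}\zeta_i\Big|\le h|A|+\frac Kh\Big\{y+k\log\Big(e+\frac{|I|h^2}k\Big)\Big\}.$$

*Proof.* This is a standard chaining argument. Denote the expression in braces by $W$, and write $\zeta(A)=\sum_{i\in A}\zeta_i$. For $j\ge0$, let $\mathcal A_j$ be a maximal subfamily of $\mathcal A$ whose members are at Hamming distance at least $\delta_j=2^{-j}W/h^2$ from each other. Stop at the first $j$ with $\delta_j\le1$, where $\mathcal A_j=\mathcal A$. By Theorem A.1 and $W\ge k$,
$$\log|\mathcal A_j|\le K(j+1)W.$$

For $j\ge1$, map each $A\in\mathcal A_j$ to a nearest member $\pi A\in\mathcal A_{j-1}$, so that $|A\triangle\pi A|\le\delta_{j-1}$. By Hoeffding's inequality and a union bound, with probability at least $1-e^{-W}$,
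$$|\zeta(A)|\le K\sqrt{|A|W}\quad(A\in\mathcal A_0),$$
$$|\zeta(A)-\zeta(\pi A)|\le K\sqrt{\delta_{j-1}(j+1)W}\quad(A\in\mathcal A_j,\ j\ge1).$$
Following these maps from any $A\in\mathcal A$ leads to some $A_0\in\mathcal A_0$ with $|\zeta(A)-\zeta(A_0)|\le KW/h$ and $|A_0|\le|A|+2W/h^2$. Finally, $|\zeta(A_0)|\le h|A_0|+KW/h$. ∎

Call $t$ *admissible* if $0<t\le\tau$ and $nCt^{2+\alpha}\le V$. For such $t$, define
$$M=Vt^{-2-\alpha},\qquad \mathcal E(R)=V/t+k\log(e+|R|/k).$$
Then $M\ge nC$ and $\mathcal E(R)\le K(V/t+\Lambda)$ for all $R\subset[n]$.

**Lemma 4.2.** *Let $t$ be admissible. Under Assumption 2.1, there is an event of high probability, determined by the covariates, on which the following hold.*

*(i) For $t\le u\le\tau$, we have $\nu(u)\le KMu^\alpha$. Consequently, for every $A\subset[n]$,*
$$|A|\le KMu^\alpha+G(A)/u,\qquad\text{and in particular}\qquad t|A|\le KV/t+G(A).\tag{4.3}$$

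*(ii) Condition on the covariates and on any further variables that determine a set $R\subset[n]$. Let $\zeta_i$, $i\in R$, be conditionally independent and centered, with $|\zeta_i|\le2$. With high conditional probability,*
$$\Big|\sum_{i\in A_\beta\cap R}\zeta_i\Big|\le\tfrac14G(A_\beta\cap R)+K\mathcal E(R)\qquad\text{for all }\beta\in\Theta_k.$$

*Proof.* Let $u_j=\tau\wedge2^jt$ for $0\le j\le J$, where $J$ is the first index with $u_J=\tau$. The binomial variable $\nu(u_j)$ has mean at most $Mu_j^\alpha$. By Chernoff's bound, it exceeds $8Mu_j^\alpha$ with probability at most $\exp(-8Mu_j^\alpha)$. Since $Mu_j^\alpha\ge V(1\vee2^{(j-1)\alpha})$, these probabilities sum to at most $Ke^{-V}$. Monotonicity of $\nu$ gives the first claim in (i). Then (4.3) follows from $|A|\le\nu(u)+G(A)/u$.

For (ii) we use the dyadic decomposition of [3]. Split $R$ into
$$B_0=\{g_i\le t\},\qquad B_j=\{u_{j-1}<g_i\le u_j\}\quad(1\le j\le J),\qquad B_*=\{g_i>\tau\}.$$
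Apply Lemma 4.1 on each piece and for each support, with the following parameters.

- On $B_0$, take $h=t$ and $y=2V$. Here $|B_0|h^2\le KV$. By (4.2), the bound is $t|B_0|+KV/t\le KV/t$.
- On $B_j$, take $h=u_{j-1}/4=2^{j-3}t$ and $y=(j+2)V$. Here $|B_j|h^2\le K2^{j(2+\alpha)}V$. By (4.2), the bound is $\frac14G(A_\beta\cap B_j)+K(j+1)2^{-j}V/t$.
- On $B_*$, take $h=\tau/4$ and $y=2V$. The bound is $\frac14G(A_\beta\cap B_*)+K\mathcal E(R)$.

There are at most $e^V$ supports, so the total failure probability is at most $Ke^{-V}$. Summing the bounds proves (ii). ∎

**Lemma 4.3.** *With high probability, the following holds for all $\beta\in\Theta_k$, $I\in\{[n],I_1,I_2\}$ and $B\in\{\mathbb R^p,\{g>\tau\}\}$. Each of the two numbers*
$$\#\{i\in A_\beta\cap I:X_i\in B\},\qquad |I|\,P\{f_\beta(X)\ne f_{\beta^0}(X),\ X\in B\}$$
*is at most twice the other plus $K\Lambda$.*

*Proof.* By Sauer's lemma, the sets $\{f_\beta\ne f_{\beta^0}\}\cap B$ pick out at most $e^V(2en/k)^k\le e^{K\Lambda}$ subsets of any $2n$ points. Apply Theorem A.2 with $y=V$. ∎

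### 4.2. Proof of Theorem 2.4

Take $t=\tau\wedge(V/nC)^{1/(2+\alpha)}$, so that $M=nC\vee V\tau^{-2-\alpha}$. Since $S_n(\hat\beta_s)\ge S_n(\beta^0)$, identity (4.1) gives $\sum_{i\in A}\xi_i\le0$ for $A=A_{\hat\beta_s}$. Lemma 4.2(ii), with $R=[n]$ and $\zeta_i=\xi_i-g_i$, then yields
$$G(A)\le K(V/t+\Lambda)$$
with high probability. Use (4.3) with $u=\tau\wedge\{t\vee(\Lambda/M)^{1/(1+\alpha)}\}$. As $Mt^\alpha=V/t^2$, we obtain
$$|A|\le K\big\{V/t^2+M^{\frac1{1+\alpha}}\Lambda^{\frac\alpha{1+\alpha}}+\Lambda\big\}\le Kn(\rho_k+\psi_k).$$
Lemma 4.3 converts this into the stated bound on $d$.

For the expectation, take $k=js$ with $j=1,2,\dots$. Then $\rho_k+\psi_k\le j(\rho_s+\psi_s)$ and $V_k\ge j$, so
$$P\{d(\hat\beta_s,\beta^0)>Kj(\rho_s+\psi_s)\}\le Ke^{-j}.$$
This also holds when $js>n$, because then $j\rho_s>1$. Sum over $j$ and apply Assumption 2.2. ∎

### 4.3. Proof of Theorem 2.6

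**Lemma 4.4.** *Let $I\in\{I_1,I_2\}$. Let $R\subset I$ be determined by the covariates and by $(Y_i,\omega_i)_{i\notin I}$. Then $P\{\beta^0\notin\mathcal T_k(R)\}\le e^{-2V}$. Under Assumption 2.1, for admissible $t$, with high probability*
$$G(A_\beta\cap R)\le K\mathcal E(R)\qquad\text{for all }\beta\in\mathcal T_k(R).$$

*Proof.* Write
$$G_\beta=G(A_\beta\cap R),\qquad \Sigma^1_\beta=\sum_{i\in A_\beta\cap R}\omega_i\xi_i,\qquad \Sigma^0_\beta=\sum_{i\in A_\beta\cap R}(1-\omega_i)\xi_i.$$
By (4.1), the pilot satisfies $\Sigma^1_\gamma\le0$. Again by (4.1), a vector $\beta\in\Theta_k$ belongs to $\mathcal T_k(R)$ exactly when
$$\Sigma^0_\beta-\Sigma^0_\gamma\le2\sqrt{VH_R(\beta,\gamma)}.\tag{4.4}$$

Condition on everything except the labels $Y_i$ with $i\in I$ and $\omega_i=0$. This fixes $R$ and $\gamma$. Now $\Sigma^0_{\beta^0}=0$, and $\Sigma^0_\gamma$ is a sum of at most $H_R(\beta^0,\gamma)$ independent signs with nonnegative means. By Hoeffding's inequality, (4.4) fails at $\beta^0$ with probability at most $e^{-2V}$.

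Next apply Lemma 4.2(ii) to $\omega_i\xi_i-g_i/2$ and to $(1-\omega_i)\xi_i-g_i/2$. With high probability, for all $\beta\in\Theta_k$, both $\Sigma^0_\beta$ and $\Sigma^1_\beta$ lie in
$$\big[\tfrac14G_\beta-K\mathcal E(R),\ \tfrac34G_\beta+K\mathcal E(R)\big].$$
Hence $G_\gamma\le K\mathcal E(R)$. By (4.3),
$$2\sqrt{VH_R(\beta,\gamma)}\le\frac t8H_R(\beta,\gamma)+\frac{8V}t\le\frac{G_\beta+G_\gamma}8+\frac{KV}t.$$
So (4.4) implies $G_\beta/4\le G_\beta/8+K\mathcal E(R)$, as required. ∎

The set $R_k$ does not depend on the labels or coins in $I_2$. Thus Lemma 4.4 applies to both $I_1$ and $R_k$, and part (i) of the theorem follows. Moreover,
$$\sum_{j=k}^nP(\beta^0\notin\mathcal C_j)\le2e^{-V}\sum_{j\ge1}e^{-j}.$$
Hence, with high probability, $\beta^0\in\bigcap_{j=k}^n\mathcal C_j$. On that event $\tilde\beta\in\mathcal C_k$.

It remains to bound the radius of $\mathcal C_k$. Put $L=\Lambda/V\ge1$ and
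$$t=\frac{\tau}{\sqrt L}\wedge\Big(\frac V{nC}\Big)^{1/(2+\alpha)}.$$
This $t$ is admissible, and $\Lambda\le V/t^2\le Kn\rho_k$. Work on the event of high probability on which $\beta^0\in\mathcal B_k$ and the conclusions of Lemmas 4.2(i), 4.3 and 4.4 hold. There,
$$G(A_\beta\cap I_1)\le K(V/t+\Lambda)\qquad\text{for all }\beta\in\mathcal B_k.\tag{4.5}$$
By Lemma 4.3, it suffices to show that each $\beta\in\mathcal C_k$ satisfies $|A_\beta\cap I|\le KV/t^2$ for one of $I=I_1$ and $I=I_2$.

**Case 1:** $\nu(\tau)>Ve^{\sqrt L}$. Lemma 4.2(i) gives $e^{\sqrt L}\le Kt^{-2-\alpha}$. Since $L^{2+\alpha}\le Ke^{\sqrt L}$, we get $L\le K/t$, that is, $\Lambda\le KV/t$. Now (4.5) and (4.3) give $|A_\beta\cap I_1|\le KV/t^2$.

**Case 2:** $\nu(\tau)\le Ve^{\sqrt L}$. Then $R^\circ=\{i\in I_2:g_i\le\tau\}$ is a candidate in Step 2. By (4.5), each $\beta\in\mathcal B_k$ has at most $KV/t^2$ indices $i\in A_\beta\cap I_1$ with $g_i>\tau$. Two applications of Lemma 4.3 transfer this bound to $I_2$:
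$$|A_\beta\cap(I_2\setminus R^\circ)|\le KV/t^2\qquad\text{for all }\beta\in\mathcal B_k.$$
By the triangle inequality, the criterion in Step 2 is at most $KV/t^2$ at $R^\circ$. The same is therefore true at $R_k$. As $\beta^0\in\mathcal B_k$, it follows that
$$|A_\beta\cap(I_2\setminus R_k)|\le KV/t^2\qquad\text{for all }\beta\in\mathcal B_k.$$

On the other hand, (4.2) and $\sqrt L\le1/t$ give
$$\mathcal E(R_k)\le V/t+V\log(e+e^{\sqrt L})\le3V/t.$$
For $\beta\in\mathcal T_k(R_k)$, Lemma 4.4 and (4.3) therefore give $|A_\beta\cap R_k|\le KV/t^2$. Adding the two counts proves the claim for $I=I_2$.

This proves (ii). The bound on the expectation follows as in Section 4.2. ∎

### 4.4. Proof of Theorem 2.9

From now on $V,\Lambda,\rho,\psi$ are evaluated at $k=s$. Put $\kappa=(1-2t^*)/4$, so that $\kappa<1/4$ and $1/2-\kappa>t^*$. Let $(Z_0,Z)$ be standard normal in $\mathbb R\times\mathbb R^{p-1}$, and let $e_1,\dots,e_{p-1}$ be the standard basis of $\mathbb R^{p-1}$.

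We specify a model by giving $\beta^0$, the law of $X$ and the function $g$. In every case $X^\top\beta^0\neq0$ and $g(X)>0$ almost surely. Such a model has the form (1.1): take $\epsilon\mid X\sim N(0,\sigma^2(X))$, where $\Phi(|X^\top\beta^0|/\sigma(X))=(1+g(X))/2$, and $\sigma=0$ where $g=1$.

For $\theta\in\mathbb R^{p-1}$, put $\beta(\theta)=(1,\theta)/\|(1,\theta)\|$. For $r>0$, Lagrange's identity shows that the angle $\vartheta$ between $(r,\theta)$ and $(r,w)$ satisfies
$$\sin\vartheta\ge\frac{r\|\theta-w\|}{\|(r,\theta)\|\,\|(r,w)\|}.\tag{4.6}$$
Projection onto the unit ball is a contraction. Together with (4.6), this gives
$$\|\beta(\theta)-\beta(w)\|\le\|\theta-w\|,\qquad \|\beta(\theta)-\beta(w)\|\ge\tfrac12\|\theta-w\|\ \text{ if }\|\theta\|,\|w\|\le1.\tag{4.7}$$

Since $\Lambda\le V+s\log(e+n/s)$, the theorem follows from the two bounds below.

#### The terms involving $V$

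Here we follow the Gaussian packing approach of [11]. Let $X=(Z_0,Z)$. Then $d(\beta,\gamma)$ is the angle between $\beta$ and $\gamma$ divided by $\pi$, so Assumption 2.2 holds with constant $1/\pi$. Set
$$g_0(X)=1\wedge2(|Z_0|/C)^{1/\alpha},$$
with $g_0=1$ if $C=0$. Both $g=g_0$ and $g=g_0\wedge(1-2\kappa)$ satisfy Assumption 2.1, because $P(|Z_0|\le Ct^\alpha)\le Ct^\alpha$.

The inequality $f_{\beta(\theta)}(X)\ne f_{\beta(0)}(X)$ forces $|Z_0|\le|\theta^\top Z|$. Integrating first over $Z_0$, we find for $j\in\{0,1,2\}$ that
$$E\big[g_0^j(X)\mathbf 1\{f_{\beta(\theta)}(X)\ne f_{\beta(0)}(X)\}\big]\le K\min\{\|\theta\|,\ C^{-j/\alpha}\|\theta\|^{1+j/\alpha}\}.\tag{4.8}$$

Let $P_\theta$ be the model with $\beta^0=\beta(\theta)$ and $g=g_0\wedge(1-2\kappa)$. The Kullback–Leibler divergence between Bernoulli laws with means $(1\pm g)/2$ is $g\log\frac{1+g}{1-g}\le g^2/\kappa$. Hence $\mathrm{KL}(P_\theta\|P_0)$ is at most the right side of (4.8) with $j=2$.

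Let $q=s-1$ and $0<\delta\le1$. Choose $q$ disjoint groups of $\ell=\lfloor(p-1)/q\rfloor$ coordinates. Consider the vectors $\theta$ that have one entry $\pm\delta/\sqrt q$ in each group and are zero elsewhere. These are words of length $q$ over an alphabet of size $2\ell$.

Write $\mathsf h$ for the binary entropy in nats. A Hamming ball of radius $q/8$ contains at most $e^{q\mathsf h(1/8)}(2\ell)^{q/8}$ words. A maximal packing therefore gives $m$ words, any two differing in more than $q/8$ groups, with
$$\log m\ge q\{\tfrac78\log(2\ell)-\mathsf h(1/8)\}\ge\tfrac q4\log(2\ell)\ge cV.$$
By (4.7), the corresponding vectors $\beta(\theta)\in\Theta_s$, together with $\beta(0)$, are $\delta/4$-separated. Take
$$\delta=c\Big[1\wedge\Big\{C^{\frac2{2+\alpha}}(V/n)^{\frac\alpha{2+\alpha}}\vee(V/n)\Big\}\Big]$$
with $c$ small. Then $n\,\mathrm{KL}(P_\theta\|P_0)\le(\log m)/16$, and Theorem A.3 shows that the minimax risk is at least $\delta/32$.

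#### The term $(s/n)\log(e+n/s)$

The idea is to place all the information about $\beta^0$ in a few cells whose locations are unknown. The use of a parabola to single out a cell is in the spirit of the rich halfspace families of [10]. The additional task here is to satisfy Assumption 2.2 in every direction and at every scale.

**Step 1: Construction.** Let $D=\lfloor(s-1)/2\rfloor\ge1$. Let $N\ge1200$ be the least multiple of $3$ with $N\log N\ge2n/(\kappa D)$. Put
$$r=\frac1N,\qquad \sigma=\frac r{\sqrt{5D}},\qquad b=2r\sqrt{\log N},\qquad \lambda=\frac{2b}{r^2}.$$
Then
$$r\ge c\{1\wedge(s/n)\log(e+n/s)\},\qquad \Phi(-b/r)\le r^2.$$
Let $\Gamma=\{1/N,2/N,\dots,1\}$. For $a\in\Gamma^D$, define
$$\theta_a=\sigma\sum_{j=1}^D(-2a_je_{2j-1}+a_j^2e_{2j}).$$
We have $\|\theta_a\|\le r$ and $\beta(\theta_a)\in\Theta_s$.

Let $(J,U)$ be uniform on $[D]\times\Gamma$, independent of $(Z_0,Z)$. The law of $X$, which does not depend on $a$, is an equal mixture of the laws of
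$$X^{(1)}=(b,Z),\qquad X^{(2)}=(rZ_0,Z)+\lambda\big(U^2,\ \sigma^{-1}(Ue_{2J-1}+e_{2J})\big).$$
Let $P_a$ be the model with $\beta^0=\beta(\theta_a)$ and $g\equiv1-2\kappa$. It satisfies Assumption 2.1 for every $C\ge0$. By construction,
$$(1,\theta_a)^\top X^{(2)}=\lambda(U-a_J)^2+rZ_0+\theta_a^\top Z.\tag{4.9}$$

Let $F_a=\{x:f_{\beta(\theta_a)}(x)=-1\}$. Then $P(X^{(1)}\in F_a)\le\Phi(-b/r)\le r^2$. Given any $(J,U)$ with $U\ne a_J$, the variable in (4.9) is normal with mean at least $2b$ and variance at most $2r^2$. So it too is negative with probability at most $r^2$. Consequently,
$$P(X\in F_a\cap F_{a'})\le r^2+\frac rD\,\#\{j:a_j=a_j'\}.\tag{4.10}$$

**Step 2: The wedge condition.** Fix $a$, and write $\theta=\theta_a$ and $\beta^0=\beta(\theta)$. Let $\beta$ be a unit vector.

If $\beta_1\le0$, then $\beta^\top X^{(1)}<0$ with probability at least $1/2$. Thus
$$d(\beta,\beta^0)\ge\tfrac12(\tfrac12-r^2)\ge\|\beta-\beta^0\|/10.$$
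Otherwise $\beta=\beta(w)$ for some $w$, and there are two cases.

*Suppose $\|w\|\le4r$.* Condition on $J$ and on the event $U=a_J$, which has probability $r$. Then
$$(1,\theta)^\top X^{(2)}=rZ_0+\theta^\top Z,\qquad (1,w)^\top X^{(2)}=rZ_0+w^\top Z+o_J,$$
where $o_J$ is a constant. Let $\vartheta$ be the angle between $(r,\theta)$ and $(r,w)$. If $o_J\ge0$, the two signs differ on the event
$$\{rZ_0+\theta^\top Z<0\le rZ_0+w^\top Z\}.$$
If $o_J<0$, they differ on the event with $\theta$ and $w$ interchanged. Each event has probability $\vartheta/(2\pi)$. By (4.6), $\vartheta\ge\|w-\theta\|/(6r)$. Hence
$$d(\beta,\beta^0)\ge\frac12\cdot r\cdot\frac{\|w-\theta\|}{12\pi r}\ge\frac{\|\beta-\beta^0\|}{80}.$$

*Suppose $\|w\|>4r$.* The elementary bound $\Phi(-x)\ge e^{-x^2}/4$ for $x\ge0$ gives
$$P\{\beta^\top X^{(1)}<0\}=\Phi(-b/\|w\|)\ge\tfrac14\,r^{4r^2/\|w\|^2}.$$
If $\|w\|\le\sqrt r$, the last power of $r$ is at least $r^{1/4}\ge\|w\|$. If $\|w\|>\sqrt r$, it is at least $r^{4r}\ge4/5$. Also $r^2\le(1\wedge\|w\|)/400$. Therefore
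$$d(\beta,\beta^0)\ge\tfrac12\big\{\tfrac15(1\wedge\|w\|)-r^2\big\}\ge\frac{1\wedge\|w\|}{11}\ge\frac{\|\beta-\beta^0\|}{22}.$$

Thus $P_a\in\mathcal P$ for every $a$.

**Step 3: The information bound.** We use the second moment method for mixtures (see [5]). Let $\Gamma_0$ and $\Gamma_1$ be the first and last thirds of $\Gamma$. Draw $v$ uniformly from $\{0,1\}^D$, and then draw the $a_j$ independently and uniformly from $\Gamma_{v_j}$. Let $\bar P_v$ be the law of the sample given $v$.

Let $Q$ have the same law of $X$, with $Q(Y=1\mid X)=1-\kappa$. Then
$$\frac{dP_a}{dQ}=1+\mathbf 1\{X\in F_a\}\,\phi(Y),$$
where $E_Q\phi=0$ and $E_Q\phi^2=(1-2\kappa)^2/\{\kappa(1-\kappa)\}\le1/\kappa$.

Let $a,a'$ be independent draws given $v$. The events $\{a_j=a'_j\}$ are independent, each with probability $3r$. By (4.10),
$$1+\chi^2(\bar P_v\|Q^{\otimes n})\le E_{a,a'}\big\{1+\kappa^{-1}P(X\in F_a\cap F_{a'})\big\}^n\le e^{nr^2/\kappa}\big(1+3re^{nr/(\kappa D)}\big)^D.$$
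The choice of $N$ gives $nr/(\kappa D)\le\frac12\log N$. Since $\mathrm{KL}\le\log(1+\chi^2)$, the mutual information satisfies
$$I(v;\text{data})\le\max_v\mathrm{KL}(\bar P_v\|Q^{\otimes n})\le D\Big(\frac{\log N}{2N}+\frac3{\sqrt N}\Big)\le\frac D{10}.$$

The $v_j$ are independent, so $\sum_jI(v_j;\text{data})\le I(v;\text{data})$. Let $\hat v$ be any estimator of $v$, and put $\bar e=D^{-1}\sum_jP(\hat v_j\ne v_j)$. Fano's inequality for each bit and the concavity of $\mathsf h$ give
$$\mathsf h(\bar e)\ge\log2-1/10>\mathsf h(1/4).$$
Hence $\bar e\ge1/4$.

**Step 4: Conclusion.** Given an estimator $\hat\beta$, let $\hat a\in(\Gamma_0\cup\Gamma_1)^D$ minimize $\|\hat\beta-\beta(\theta_{\hat a})\|$. Define $\hat v$ by $\hat a_j\in\Gamma_{\hat v_j}$. The sets $\Gamma_0$ and $\Gamma_1$ are at distance at least $1/3$. By the triangle inequality and (4.7),
$$\|\hat\beta-\beta(\theta_a)\|\ge\tfrac14\|\theta_{\hat a}-\theta_a\|\ge\frac\sigma6\sqrt{\#\{j:\hat v_j\ne v_j\}}\ge\frac r{6\sqrt5}\cdot\frac{\#\{j:\hat v_j\ne v_j\}}D.$$
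The Bayes risk is therefore at least $r/54$. Both parts of the proof allow independent auxiliary randomness to be included in the data. ∎

### 4.5. Proof of Theorem 2.10

Let $K_0$ be a large constant, to be fixed at the end. If $\rho\ge1/K_0$ or $\psi\le K_0\rho$, the claim follows from Theorem 2.9. So suppose that $\rho<1/K_0$ and $\psi>K_0\rho$.

The inequality $\psi>K_0\Lambda/n$ gives $nC>K_0V$. Thus $t=(V/nC)^{1/(2+\alpha)}$ is admissible when $K_0$ is large. We have
$$n\psi=\frac V{t^2}\Big(\frac{t\Lambda}V\Big)^{\frac\alpha{1+\alpha}},\qquad n\rho\ge\frac V{t^2}.$$
It follows that $t\Lambda/V\ge K_0$, and so
$$s\le V\le V/t\le\Lambda/K_0,\qquad n\psi\le\Lambda/t\le\Lambda^2.\tag{4.11}$$
In particular $n>p$, $\Lambda=s\log(en/s)$ and $\log(en/s)\ge K_0$.

**Construction.** Put $D=\lfloor(s-1)/2\rfloor$, $r=c_2(1\wedge\psi)$ and $\sigma=r/\sqrt D$, where $c_2\le1/2$ is a small constant. Note that $D\log(n/D)\asymp\Lambda$. Let $\beta^0=\beta(0)$, and take an equal mixture of two mutually singular components:

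- the *Gaussian component*, with $X=(Z_0,Z)$ and $g=g_0$;
- the *block component*, with $X=(\sigma,\,-e_{2J-1}\cos U-e_{2J}\sin U)$ and $g=1-2\kappa$, where $(J,U)$ is uniform on $[D]\times[0,1]$.

This model belongs to $\mathcal P$, with wedge constant $1/(2\pi)$. Write
$$T(\beta)=\frac n2\{S_n(\beta)-S_n(\beta^0)\}=-\sum_{i\in A_\beta}\xi_i=T_G(\beta)+T_B(\beta),$$
where the two terms collect the observations from the two components.

Order the observations in block $j$ by their values of $U$. For $w\in\mathbb R^{p-1}$, let $w^{(j)}=(w_{2j-1},w_{2j})$. Within block $j$, the set $A_{\beta(w)}$ consists of the observations with
$$(\cos U,\sin U)\cdot w^{(j)}>\sigma.$$
These observations are consecutive, and there are none unless $\|w^{(j)}\|>\sigma$. Conversely, any open subinterval of $[0,1]$ is cut out by some $w^{(j)}$ of norm at most $\sigma/\cos(1/2)\le2\sigma$.

**(a) The Gaussian component offers little gain.** Observations with $g_i=1$ contribute nothing positive to $T_G$. Let $R$ be the set of Gaussian observations with $g_i<1$. Then $E|R|\le nC$, so $|R|\le100\,Vt^{-2-\alpha}$ with probability at least $0.99$.

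Apply Lemma 4.2(ii) to $\zeta_i=\xi_i-g_i$ at level $k=j_0s$. Here $j_0$ is a constant large enough to make the failure probability at most $0.01$. For large $K_0$ we have $k\le n$, and $t$ remains admissible. By (4.2) and (4.11), with probability at least $0.98$,
$$\sup_{\beta\in\Theta_s}T_G(\beta)\le KV/t\le K\Lambda/K_0.$$

**(b) The blocks offer little gain near $\beta^0$.** Let $W_j\ge0$ be the largest value of $-\sum\xi_i$ over sets of consecutive observations in block $j$. A walk that steps up with probability $\kappa$, and down otherwise, ever reaches the integer $x\ge1$ with probability $\{\kappa/(1-\kappa)\}^x\le3^{-x}$. A union bound over starting points gives $P(W_j\ge x)\le(n/D)3^{-x}$. Hence $EW_j^2\le K\log^2(n/D)$.

Let $0<\varepsilon<1$. If $\|\beta-\beta^0\|\le\varepsilon r$, then $\beta=\beta(w)$ with $\|w\|\le2\varepsilon r$. At most $4\varepsilon^2D$ blocks then have $\|w^{(j)}\|>\sigma$. By the Cauchy–Schwarz and Markov inequalities, with probability at least $0.99$,
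$$\sup_{\|\beta-\beta^0\|\le\varepsilon r}T_B(\beta)\le2\varepsilon\Big(D\sum_jW_j^2\Big)^{1/2}\le K\varepsilon\Lambda.$$

**(c) Some vector has a large gain.** Let $\ell=\lfloor\log(n/D)/\{2\log(1/\kappa)\}\rfloor$, so that $\kappa^\ell\ge\sqrt{D/n}$. A given block has at least $n/(4D)$ observations with probability tending to one as $n/D\to\infty$. In that case, splitting it into disjoint windows shows that it lacks a run of $\ell$ consecutive values $\xi_i=-1$ with probability at most
$$\exp\big\{-\lfloor n/(4D\ell)\rfloor\sqrt{D/n}\big\}.$$
This tends to zero as $n/D\to\infty$. For large $K_0$, Markov's inequality shows that at least half of the blocks contain such a run, with probability at least $0.98$.

Choose $w^{(j)}$ to cut out exactly one such run in each of these blocks, and set all other coordinates of $w$ to zero. Then $\beta^*=\beta(w)\in\Theta_s$ and $\|w\|\le2r$. Moreover,
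$$T_B(\beta^*)\ge D\ell/2\ge c_3\Lambda,$$
where $c_3>0$ depends only on $\kappa$.

Condition on the component indicators and on the block observations. This fixes $\beta^*$, while the Gaussian observations remain independent. By (4.8) and (4.11), the conditional mean of $T_G(\beta^*)$ is at least
$$-KnC^{-1/\alpha}r^{1+1/\alpha}\ge-Kc_2\Lambda,$$
and its conditional variance is at most $Knr\le Kc_2\Lambda^2$. For small $c_2$, Chebyshev's inequality gives $T_G(\beta^*)\ge-c_3\Lambda/2$ with probability at least $0.99$.

Now choose $\varepsilon$ small and $K_0$ large, so that the bounds in (a) and (b) sum to less than $c_3\Lambda/2$. With probability at least $0.9$,
$$T(\beta^*)\ge\frac{c_3\Lambda}2>\sup\{T(\beta):\beta\in\Theta_s,\ \|\beta-\beta^0\|\le\varepsilon r\}.$$
On this event, every maximizer of $S_n$ over $\Theta_s$ is at distance more than $\varepsilon c_2(1\wedge\psi)$ from $\beta^0$. Since $\rho\le\psi$, the theorem follows. ∎

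## Appendix A. Results used from the literature

**Theorem A.1** (Haussler [4]). *Consider a family of subsets of an $N$-point set, of VC dimension at most $k$. If its members are at pairwise Hamming distance at least $\delta$, where $0<\delta\le N$, then it has at most $e(k+1)(2eN/\delta)^k$ members.*

**Theorem A.2** (Relative deviations of Vapnik and Chervonenkis; a direct consequence of [1, Theorem 5.1]). *Let $\mathcal S$ be a class of sets with growth function $\Pi$, and let $P_m$ be the empirical measure of $m$ independent draws from $P$. For $y>0$, put $\Delta=4\{\log\Pi(2m)+y\}/m$. With probability at least $1-8e^{-y}$, every $S\in\mathcal S$ satisfies*
$$P(S)\le2P_m(S)+\Delta,\qquad P_m(S)\le2P(S)+\Delta.$$

**Theorem A.3** (A special case of [14, Theorem 2.5]). *Let $m\ge2$, and let the laws $P_0,\dots,P_m$ have parameters at pairwise distance at least $2\delta$. Suppose that $m^{-1}\sum_{j=1}^m\mathrm{KL}(P_j\|P_0)\le(\log m)/16$. Then, under at least one of these laws, any given estimator has error at least $\delta$ with probability at least $1/4$.*
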